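\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\NP{$\mathsf{NP}$}

\title{Short Proofs for the Parameterized Complexity of 1-Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannister, Cabello, and Eppstein proved that testing 1-planarity is fixed-parameter tractable in the vertex cover number, the tree-depth, and the cyclomatic number, but \NP-complete on graphs of bounded bandwidth. We give a short, self-contained proof of this classification. Hardness follows from a direct reduction from a numerical matching problem, justified by the nonplanarity of $K_5$. The tree-depth algorithm follows from one application of Menger's theorem, and the vertex cover algorithm from Euler's formula; both have better running times than the original algorithms. For the cyclomatic number we use an argument of Firbas.
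\end{abstract}

\section{Introduction}

A graph is \emph{1-planar} if it has a drawing in which no edge is crossed twice. These graphs go back to Ringel~\cite{Rin}. Recognizing them is \NP-complete~\cite{GB,KM}, and stays so when the input is one edge away from being planar~\cite{CM}.

It is therefore natural to ask which structural parameters confine the difficulty, in the sense that the problem can be solved in time polynomial in the number $n$ of vertices, multiplied by a function of the parameter alone. Bannister, Cabello, and Eppstein~\cite{BCE} gave a four-part answer. One can test 1-planarity in time $O(n+2^{O(k^2)})$ for vertex cover number $k$, using a kernel of size $O(k^2)$; in time $O(n2^{2^{2d^2+O(d)}})$ for tree-depth $d$; and in time $O(n+2^{O((3k)!)})$ for cyclomatic number $k$. On the other hand, the problem is \NP-complete for bounded bandwidth. Gima, Kobayashi, and Okada~\cite{GKO} extended the algorithms to more crossings per edge. Firbas~\cite{Fir} treated straight-line drawings, and found a smaller kernel for the cyclomatic number.

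In this paper we prove all four parts, with equal or better bounds. The largest simplification is in the hardness proof. The original reduction, from 3SAT, uses edge colors simulated by grids, a double spiral, and variable, clause, crossover, and gated crossover gadgets. Shorter reductions from packing problems are known for bounded pathwidth~\cite{GKO,CDFHW,Fir}, but they do not give bounded bandwidth. For that parameter Firbas builds on the original reduction, and we know of no other. Ours consists of some ladders, some paths, and a five-vertex wheel. For tree-depth, the existing proofs~\cite{BCE,Fir} use separate topological arguments for pieces attached at two vertices and for pieces attached at three or more; we replace both by one lemma. For vertex cover, a count of crossings replaces the classification of 1-planar complete bipartite graphs, the density bound for two crossings per edge, and the separator-based exact algorithm used in~\cite{BCE}. For the cyclomatic number we have nothing simpler than the proof of Firbas, and we include it to make the account complete.

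Graphs are simple unless we say otherwise. Drawings are on the sphere, with finitely many crossings and no three edges through one crossing. The \emph{planarization} of a drawing has a new vertex at each crossing. As in~\cite{BCE}, we allow some edges of an auxiliary graph to be marked \emph{uncrossable}; a 1-planar drawing must then leave them uncrossed. We write $G+uv$ for $G$ with the edge $uv$ added, if absent, and marked uncrossable. We use three standard observations.

\begin{description}
\item[Sparsity.] Deleting one edge from each crossing of a 1-planar drawing leaves a planar graph with at least half of the edges. So a 1-planar graph has at most $6n$ edges, and our algorithms reject denser inputs at once.
\item[Uncrossing.] If a curve crosses itself, we can cut off the loop. If two curves share two points, at least one of them a crossing, we can exchange their pieces between these points and pull them apart where they now touch. Each operation lowers the total number of crossings and adds none to any other curve. In particular, adjacent edges do not cross in a 1-planar drawing with the fewest crossings.
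\item[Gluing.] If two 1-planar graphs intersect in nothing, in one vertex, or in one uncrossable edge and its ends, then their union is 1-planar. Indeed, draw one of them in the plane with the common part on its outer face, and squeeze it into a face of the other that is incident with the common part.
\end{description}

\section{Vertex cover number}

A \emph{vertex cover} is a set of vertices containing an end of every edge, and the \emph{vertex cover number} is the least size of one. We show that a small cover forces a small number of crossings, which makes exhaustive search fast enough. The same search will serve for the other two parameters.

\begin{lemma}\label{lem:search}
For a graph with $m$ edges, some possibly uncrossable, and no isolated vertices, we can find a 1-planar drawing with at most $c\ge1$ crossings, or decide that there is none, in time $m^{O(c)}$. In particular, 1-planarity can be tested in time $2^{O(m\log m)}$. It also belongs to \NP.
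\end{lemma}

\begin{proof}
Try every set of at most $c$ disjoint pairs of nonadjacent crossable edges. Replace each pair by a new vertex joined to its four ends, and test planarity~\cite{HT}. If the desired drawing exists, then one with the fewest crossings shows that some test succeeds. Conversely, a successful test gives such a drawing, once we pull apart the pairs that touch without crossing. The set of pairs is a certificate for membership in \NP.
\end{proof}

Czap, Przyby{\l}o, and \v{S}krabu\v{l}\'akov\'a~\cite{CPS} proved the next bound for bipartite graphs. Their auxiliary multigraph works for any vertex cover.

\begin{lemma}\label{lem:few}
If a 1-planar graph $G$ has a vertex cover $C$ of size $s\ge3$, then it has a 1-planar drawing with at most $6s-12$ crossings.
\end{lemma}

\begin{proof}
Take a 1-planar drawing with the fewest crossings. At each crossing, choose an end in $C$ for each of the two edges, and join the two half-edges leading to these ends into an \emph{arc}. The other two half-edges leave the arc on the same side, which we call its \emph{front}. The arcs form a loopless plane multigraph on $C$. Make it connected by adding bridges, ignoring the rest of $G$.

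We claim that the face in front of an arc $\alpha$ has length at least three. Otherwise it is bounded by $\alpha$ and a second arc with the same ends $u,v$. A half-edge leaving $\alpha$ at the front ends at a vertex $x$ inside this face, so $x\notin C$. Each edge at $x$ leads to $C$, and so it reaches the boundary of the face. It can do so only at $u$, at $v$, or at the crossing of one of the two arcs. In each case its end in $C$ is $u$ or $v$. We can therefore redraw $x$ and its edges along the back of $\alpha$, where they cross nothing. This contradicts minimality.

By the claim and Euler's formula, the number of arcs is at most
\[
\sum_{|f|\ge3}|f|\;\le\;3\sum_f(|f|-2)\;=\;6s-12,
\]
where $f$ ranges over the faces and $|f|$ is the length of $f$.
\end{proof}

The reduction rule below is that of~\cite{BCE}, with a different threshold.

\begin{lemma}\label{lem:vckernel}
Given a graph $G$ and a vertex cover $C$ of size $s\ge3$, in time $O(n)$ we can either reject $G$ or find a subgraph $G'$ of size $O(s^2)$ that is 1-planar if and only if $G$ is.
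\end{lemma}

\begin{proof}
Delete the vertices outside $C$ of degree at most one. Radix sort those of degree two into classes by their pair of neighbors, and truncate each class to at most $12s$ members. Call the result $G'$.

Suppose that $G'$ is 1-planar, and draw it as in Lemma~\ref{lem:few}. Call a vertex outside $C$ \emph{clean} if none of its edges is crossed. Fewer than $12s$ vertices outside $C$ are not clean. So each truncated class has a clean member, and the deleted members can be drawn beside it. The vertices of degree at most one can be restored by gluing. Thus $G$ is 1-planar.

Moreover, the edges at clean vertices form a planar bipartite graph. By Euler's formula, at most $2s$ clean vertices have degree three or more, and at most $3s$ classes have a clean member. Hence $G'$ has at most $s+12s+2s+3s\cdot12s$ vertices. We reject if it has more, or if it violates sparsity.
\end{proof}

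\begin{theorem}\label{thm:vc}
For graphs of vertex cover number $k$, 1-planarity has a kernel of size $O(k^2)$ and can be tested in time $O(n+2^{O(k\log k)})$.
\end{theorem}

\begin{proof}
The ends of a maximal matching form a cover of size $s\le2k$. If $s<3$, the graph is planar. Otherwise, apply Lemma~\ref{lem:vckernel}. By Lemma~\ref{lem:few}, it then suffices to apply Lemma~\ref{lem:search} to $G'$ with $c=6s$.
\end{proof}

\section{Tree-depth}

An \emph{elimination forest} for $G$ is a rooted forest on its vertices in which one end of each edge of $G$ is an ancestor of the other. Its depth is the largest number of vertices on a path from a root to a leaf, and the least possible depth is the \emph{tree-depth} of $G$. If the depth is $d$, then every path of $G$ has fewer than $2^d$ vertices. This follows by induction, since deleting the highest vertex of a path leaves at most two paths in shallower subtrees.

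The following lemma contains all the topology that we need. Many paths from $u$ to $v$ divide the sphere like meridians, and a connected graph without long paths cannot reach the meridian opposite to it.

\begin{lemma}\label{lem:meridian}
Let $G$ be a 1-planar graph, possibly with uncrossable edges, in which every path has at most $L$ vertices. Suppose that $u$ and $v$ are joined by $8L$ internally disjoint paths, none of them a single edge. Then
\begin{enumerate}
\item[(a)] no component of $G-\{u,v\}$ meets all of these paths, and
\item[(b)] $G+uv$ is 1-planar.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the planarization of a 1-planar drawing of $G$. The given paths become walks in $P$, and each vertex of $P$ other than $u$ and $v$ lies on at most two of them. So at least $4L$ vertices are needed to separate $u$ from $v$ in their union. By Menger's theorem, this union contains internally disjoint $u$--$v$ paths $Q_1,\dots,Q_{4L}$ of $P$, none of them a single edge.

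Let $K$ be a component of $G-\{u,v\}$, and let $B$ consist of $K$, $u$, $v$, and the edges from $K$ to $u$ and $v$. Fix a vertex $w$ of $K$. Number the $Q_i$ in cyclic order, so that $w$ lies in the closed region between $Q_{4L}$ and $Q_1$. A walk in $P-\{u,v\}$ from $w$ to $Q_{2L}$ must meet all of $Q_1,\dots,Q_{2L}$ or all of $Q_{2L},\dots,Q_{4L}$, since two missed paths, one from each list, would form a cycle separating its ends. Such a walk therefore has at least $2L$ vertices. But every vertex of $P$ on $B$, other than $u$ and $v$, is reached from $w$ along an initial part of a path of $B$ without visiting $u$ or $v$. This uses at most $L$ vertices of $G$ and $L-1$ crossings. Hence $Q_{2L}$ meets $B$ only in $u$ and $v$.

The first edge of $Q_{2L}$ lies on one of the given paths. That path is not contained in $B$, so it avoids $K$, which proves~(a). Also, $Q_{2L}$ can serve as an uncrossed edge $uv$ in the drawing of $B$, so $B+uv$ is 1-planar. Gluing these graphs together, over all $K$, proves~(b).
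\end{proof}

We now prune the forest, following the scheme of~\cite{BCE}.

\begin{lemma}\label{lem:tdkernel}
Given a graph $G$ and an elimination forest of depth $d$, in time $d^{O(1)}n$ we can either reject $G$ or list at most $n$ graphs with uncrossable edges, each of size $2^{d^2+O(d\log d)}$, that are all 1-planar if and only if $G$ is.
\end{lemma}

\begin{proof}
Let $L=2^d$, and visit the nodes of the forest from the bottom up. At a node $x$, consider the components $K$ of the subgraph induced by the remaining proper descendants of $x$. The neighbors of $K$ are among $x$ and its ancestors. Label $K$ with its three highest neighbors, or with all of them if it has fewer. There are at most $(d+1)^3$ labels. For each label shared by at least $8L$ components, do the following.
\begin{itemize}
\item If the label is $\{u,v,w\}$, reject. Each of these components carries a $u$--$v$ path, and all of them lie in the same component of $G-\{u,v\}$ as $w$. So Lemma~\ref{lem:meridian}(a) shows that $G$ is not 1-planar.
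\item Otherwise, the label is the whole neighborhood of each of these components. If it is a pair $\{u,v\}$, replace $G$ by $G+uv$, which is safe by Lemma~\ref{lem:meridian}(b). Then, for each of these components $K$, list the subgraph induced by $K$ and its label, and delete $K$. This is safe by gluing.
\end{itemize}
At the end, list the remaining components of $G$. Every new edge joins a node to an ancestor, so the bound $L$ on paths holds throughout.

Let $c=8L(d+1)^3$. After $x$ is visited, fewer than $c$ components remain below it, each within the subtree of one child. By induction, a visited subtree of depth $h$ retains at most $c^h$ vertices. So each listed graph has at most $c^d+2=2^{d^2+O(d\log d)}$ vertices. Finally, each vertex has at most $d$ edges to its ancestors and is examined once for each ancestor, which gives the time bound.
\end{proof}

\begin{theorem}\label{thm:td}
For graphs of tree-depth $d$, 1-planarity can be tested in time $O(n2^{2^{d^2+O(d\log d)}})$.
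\end{theorem}

\begin{proof}
An elimination forest of depth $d$ can be found in time $2^{O(d^2)}n$~\cite{RRSS}. Apply Lemma~\ref{lem:tdkernel}, and test each listed graph by Lemma~\ref{lem:search}.
\end{proof}

\section{Cyclomatic number}

The \emph{cyclomatic number} of a graph is the number of edges outside a spanning forest. Both the kernel in this section and its proof are due to Firbas~\cite{Fir}.

\begin{lemma}[Firbas]\label{lem:cyc}
A graph of cyclomatic number $k\ge1$ can be reduced in linear time to a graph with at most $3k\cdot8^k$ edges that is 1-planar if and only if the original is.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree at most one. A remaining component of cyclomatic number $\kappa$ is either a cycle or a subdivision of a multigraph of minimum degree at least three; such a multigraph has at most $3(\kappa-1)$ edges. So the graph splits into $p\le3k$ \emph{chains}: paths, possibly closed, whose interior vertices have degree two. Let their lengths be $\ell_1\le\dots\le\ell_p$, and put $s_i=3k+\ell_1+\dots+\ell_{i-1}$. Let $j$ be the first index with $\ell_j>s_j$, or $p+1$ if there is none. Call chains $j,\dots,p$ \emph{long}, and shorten each of them to length $s_j$. Since $s_{i+1}\le2s_i$ for $i<j$, we have $s_j\le3k\cdot2^{j-1}$. So at most $(p-j+2)s_j\le3k\cdot2^p$ edges remain.

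If either graph is 1-planar, then there is a drawing in which each long chain is a single curve, with no restriction on its crossings, and every other edge is crossed at most once. Take such a drawing with the fewest crossings. By uncrossing, no long curve crosses itself and no two of them cross twice. Each long curve thus has at most $p-1+\ell_1+\dots+\ell_{j-1}<s_j$ crossings. Placing vertices between its crossings gives 1-planar drawings of both graphs.
\end{proof}

Lemmas~\ref{lem:search} and~\ref{lem:cyc} give the following bound, in which $k^28^k=O((3k)!)$.

\begin{theorem}\label{thm:cyc}
For graphs of cyclomatic number $k$, 1-planarity can be tested in time $O(n+2^{O(k^28^k)})$.
\end{theorem}

Every reduction step above can be reversed on drawings, so all three algorithms also find a 1-planar drawing when there is one.

\section{Bandwidth}

A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ positions apart. A bound on bandwidth implies bounds on pathwidth, treewidth, and clique-width, so the hardness result of this section holds for those parameters too.

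\subsection{Overview}

We reduce from \emph{numerical matching with target sums}. The input consists of positive integers $a_i,b_i,c_i$ for $1\le i\le q$, and the question is whether there are permutations $\sigma$ and $\tau$ with $a_{\sigma(i)}+b_{\tau(i)}=c_i$ for all $i$. This problem is \NP-complete even when the numbers are written in unary~\cite[Problem SP17]{GJ}. We may assume that $\sum a_i+\sum b_i=\sum c_i$. It is then enough to ask that $a_{\sigma(i)}+b_{\tau(i)}\le c_i$ for all $i$.

Each target $c_i$ becomes a path that has to get through two walls made of ladders. To pass a wall, it must cross every rung of one ladder, which leaves that ladder closed to the other paths. Its length limits the sizes of the two ladders that it can choose. Encoding numbers as capacities for crossings is an idea of Grigoriev and Bodlaender~\cite{GB}. Ladders allow us to do it without vertices of high degree.

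\subsection{Crossing control}

We simulate uncrossable edges by copies of $K_6$, again as in~\cite{GB}. Given $G$, form $G^*$ by extending each uncrossable edge to a $K_6$ with four new vertices and then forgetting all marks.

\begin{lemma}\label{lem:k6}
$G^*$ is 1-planar if and only if $G$ is.
\end{lemma}

\begin{proof}
A triangular prism with both diagonals added in each quadrilateral face is a 1-planar drawing of $K_6$ with an uncrossed edge. So if $G$ is 1-planar, then so is $G^*$, by gluing.

Conversely, draw $G^*$ 1-planarly so that adjacent edges do not cross, and consider the $K_6$ on an uncrossable edge $uv$. Every vertex $z$ of this $K_6$ has an edge that is crossed within the $K_6$. If not, let $z_1,\dots,z_5$ be the other five vertices in their cyclic order around $z$. The triangle $zz_1z_3$ separates $z_2$ from $z_4$ and $z_5$, so both $z_2z_4$ and $z_2z_5$ cross $z_1z_3$, which is impossible.

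Take a crossing pair of edges of the $K_6$ with $u$ among its ends, and one with $v$ among its ends. Each pair has four ends out of six vertices, so the two pairs have an end in common. Their union therefore contains a curve from $u$ to $v$, and no edge outside the $K_6$ can cross it. Replacing each $K_6$ by this curve gives a 1-planar drawing of $G$.
\end{proof}

\subsection{Walls and strings}

Let $M=3q$. We build a graph $G$ from the following parts, shown in Figure~\ref{fig:reduction}. All edges are uncrossable except the rungs and the edges of the strings.

\begin{description}
\item[Walls.] A \emph{ladder} consists of two paths of equal length, its left and right sides, with an edge called a \emph{rung} between each pair of corresponding vertices. Wall $A$ is a row of $q$ ladders with $Ma_1,\dots,Ma_q$ rungs. An edge joins the bottom right corner of each ladder to the top left corner of the next. The two \emph{ends} of the wall are the top left corner of the first ladder and the bottom right corner of the last. Wall $B$ is built in the same way from $b_1,\dots,b_q$.
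\item[Strings.] Let $\lambda_i=Mc_i+M-1$ and $R_i=\lambda_1+\dots+\lambda_i$, with $R_0=0$. Take two paths $x_0\dots x_{R_q}$ and $y_0\dots y_{R_q}$, the \emph{rails}. \emph{String} $i$ is a new path with $\lambda_i$ edges from $x_{R_{i-1}}$ to $y_{R_i}$.
\item[Frame.] Take a wheel with rim $N,E,S,W$, in this order, and a hub adjacent to all four. Join $N$ to $x_0$, $S$ to $y_0$, $W$ to the left end of each wall, and $E$ to the right end of each wall.
\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,hard/.style={line width=1.5pt}]
\draw[hard,rounded corners=12pt] (-1.2,-.9) rectangle (9.2,6.9);
\draw[hard] (4,6.9)--(0,6) (0,6)--(8,6) (4,-.9)--(0,0) (0,0)--(8,0);
\foreach \x/\y/\r in {0/3.7/1,3.2/3.7/3,6.4/3.7/2,0/1.3/2,3.2/1.3/1,6.4/1.3/3}{
  \draw[hard] (\x,\y)--++(0,1) (\x+1.6,\y)--++(0,1);
  \foreach \j in {0,...,\r}{\draw (\x,\y+\j/\r)--++(1.6,0);}
}
\foreach \y in {1.3,3.7}{
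  \draw[hard] (-1.2,3)--(0,\y+1) (1.6,\y)--(3.2,\y+1)
              (4.8,\y)--(6.4,\y+1) (8,\y)--(9.2,3);
}
\draw[red,thick] (0,6)--(4,4.9)--(4,3.5)--(7.2,2.5)--(7.2,1.1)--(2.7,0);
\draw[blue,thick] (2.7,6)--(.8,4.9)--(.8,3.5)--(4,2.5)--(4,1.1)--(5.3,0);
\draw[green!50!black,thick] (5.3,6)--(7.2,4.9)--(7.2,3.5)--(.8,2.5)--(.8,1.1)--(8,0);
\fill (4,6.9) circle (3pt) node[above]{$N$};
\fill (4,-.9) circle (3pt) node[below]{$S$};
\fill (-1.2,3) circle (3pt) node[left]{$W$};
\fill (9.2,3) circle (3pt) node[right]{$E$};
\node[left] at (0,6) {$x_0$};
\node[left] at (0,0) {$y_0$};
\node at (8.55,4.5) {$A$};
\node at (8.65,1.3) {$B$};
\end{tikzpicture}
\caption{The reduction for $q=3$, with fewer rungs than in the construction. Heavy edges are uncrossable and the strings are colored. The hub lies outside the rim and is not shown.}
\label{fig:reduction}
\end{figure}

\begin{lemma}\label{lem:reduction}
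$G$ is 1-planar if and only if the matching instance has a solution.
\end{lemma}

\begin{proof}
Given $\sigma$ and $\tau$, draw everything but the strings without crossings, as in the figure: the rails along the top and bottom of a rectangle, the walls in two horizontal strips across it, and the frame around it. Route string $i$ vertically through ladder $\sigma(i)$ of $A$ and ladder $\tau(i)$ of $B$. Use straight segments, in general position, in the three gaps above, between, and below the walls. Each rung is crossed once, and two strings cross at most once in each gap. So string $i$ has at most $Mc_i+3(q-1)\le\lambda_i$ crossings, and its vertices can be placed so that each of its edges has at most one.

Conversely, take a 1-planar drawing of $G$. We claim that each string crosses all the rungs of some ladder in each wall. Otherwise, for some string and some wall, we can choose in every ladder a rung that the string does not cross. These rungs extend by uncrossable edges to a path from $W$ to $E$ through the wall. The string extends by uncrossable edges, along the rails, to a path from $N$ to $S$. The two paths are disjoint and cross neither each other nor the wheel. After we cut off any loops at self-crossings, they and the wheel form a planar drawing of $K_5$, a contradiction.

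So string $i$ crosses all the rungs of a ladder $\sigma(i)$ in $A$ and of a ladder $\tau(i)$ in $B$. No rung is crossed twice, so $\sigma$ and $\tau$ are permutations. No edge of a string is crossed twice, so $M(a_{\sigma(i)}+b_{\tau(i)})\le\lambda_i<M(c_i+1)$. Hence $a_{\sigma(i)}+b_{\tau(i)}\le c_i$ for all $i$.
\end{proof}

\subsection{\NP-completeness}

\begin{theorem}\label{thm:bw}
Testing 1-planarity is \NP-complete for graphs of bandwidth at most $111$.
\end{theorem}

\begin{proof}
Membership in \NP\ is part of Lemma~\ref{lem:search}. Since the numbers are in unary, $G^*$ can be built in polynomial time. By Lemmas~\ref{lem:k6} and~\ref{lem:reduction}, it is 1-planar exactly when the matching instance has a solution.

To bound the bandwidth, we assign levels to the vertices. Put the wheel on level $-1$, and put $x_j$ and $y_j$ on level $j$. The interior vertices of string $i$ take the levels strictly between $R_{i-1}$ and $R_i$, in order. Number the rungs of a wall $0,\dots,r$, ladder by ladder and from top to bottom, and put both ends of rung $j$ on level $\min(j,r-j)$. This folds the wall so that both of its ends are on level $0$. Finally, put the four new vertices of each $K_6$ on the level of a lowest end of the edge that it extends. Every edge of $G^*$ now joins equal or consecutive levels.

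Level $-1$ has $5$ vertices of $G$ and receives the new vertices of $14$ uncrossable edges, making $61$ vertices in all. Any other level has at most $3+4+4$ vertices of $G$, from the rails and strings and from the two walls. It receives the new vertices of at most $2+4+4$ uncrossable edges, making at most $51$ vertices in all. Two consecutive levels thus hold at most $112$ vertices, and listing the vertices level by level gives bandwidth at most $111$.
\end{proof}

{\raggedright
}

\end{document}
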